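\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gl}{G^{\cL}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\htr}{\mathrm{htr}}

\title{A Short Proof of the Half-Trek Criterion\\ for Latent Variable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the latent-factor half-trek criterion of Barber, Drton, Sturma and Weihs, a graphical condition under which direct effects in a linear structural equation model are rational functions of the observed covariance matrix. The difficult step in justifying the criterion is to show that a certain matrix is generically invertible. The original proof reduces this step to a lemma on mixed graphs, which in turn rests on rerouting half-treks and isolating a monomial in a power series. We give a short proof that needs neither this lemma nor trek separation. Once the noise terms and latent factors that do not start one of the given half-treks are switched off, the matrix becomes a product of two square matrices. Each of the two equals the identity for a suitable choice of edge weights in $\{0,1\}$. The proof is self-contained and gives the full theorem, including graphs with directed cycles.
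\end{abstract}

\noindent\textit{MSC subject classifications:} 62H22, 62J05, 62R01.\\
\textit{Keywords:} half-trek criterion, latent factors, rational identifiability, structural equation model.

\section{Introduction}

A coefficient in a structural equation model can be estimated only if the distribution of the observed variables determines it. When some variables are latent, this has to be checked, and graphical criteria are the usual tool for doing so. This paper gives an elementary proof of one such criterion.

Let $X=(X_v)_{v\in V}$ be observed and $L=(L_h)_{h\in\cL}$ latent, and suppose that
\begin{equation}\label{eq:model}
X=\Lambda^\top X+\Gamma^\top L+\varepsilon .
\end{equation}
The components of $L$ and $\varepsilon$ are jointly independent and centered, with $\mathrm{Var}[L_h]=1$ and $\mathrm{Var}[\varepsilon_v]=\theta_v^2>0$. A directed graph prescribes which entries of $\Lambda=(\lambda_{uv})$ and $\Gamma=(\gamma_{hv})$ may be nonzero. If $I-\Lambda$ is invertible, the covariance matrix of $X$ is
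\begin{equation}\label{eq:sigma}
\Sigma=(I-\Lambda)^{-\top}\Omega(I-\Lambda)^{-1},\qquad
\Omega=\mathrm{diag}(\theta_v^2)+\Gamma^\top\Gamma .
\end{equation}
The \emph{latent-factor half-trek criterion} (LF-HTC) of \citet{barber2022} gives conditions under which a column of $\Lambda$ can be computed from $\Sigma$ and from columns found earlier, by solving a linear system.

\begin{figure}[t]
\centering
\tikzset{every node/.style={circle,draw,thick,inner sep=0.3mm,minimum size=0.55cm},
every path/.style={thick}}
\begin{tikzpicture}
\node[fill=lightgray] (h) at (0,1.3) {$h$};
\node (1) at (-2.6,0) {1};
\node (2) at (-1.3,0) {2};
\node (3) at (0,0) {3};
\node (4) at (1.3,0) {4};
\node (5) at (2.6,0) {5};
\foreach \i in {1,...,5} {\draw[red,dashed,-latex] (h) -- (\i);}
\draw[blue,-latex] (2) -- (3);
\draw[blue,-latex] (3) -- (4);
\draw[blue,-latex] (4) -- (5);
\draw[blue,-latex] (3) to[bend right=35] (5);
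\end{tikzpicture}
\caption{A graph with one latent factor, from Figure 3(a) of \citet{barber2022}.}
\label{fig:example}
\end{figure}

\begin{exmp}\label{ex:intro}
For the graph in Figure~\ref{fig:example}, the criterion identifies $\lambda_{34}$ through the system
\begin{equation}\label{eq:example}
\begin{pmatrix}\Sigma_{23}&\Sigma_{21}\\ \Sigma_{33}&\Sigma_{31}\end{pmatrix}
\begin{pmatrix}\lambda_{34}\\ \psi\end{pmatrix}
=\begin{pmatrix}\Sigma_{24}\\ \Sigma_{34}\end{pmatrix},
\end{equation}
in which the extra unknown $\psi=\gamma_{h4}/\gamma_{h1}$ accounts for the latent factor. Here the determinant can be computed by hand. For a general graph, proving that it is nonzero is the main task.
\end{exmp}

The proof in \citet[Section 7]{barber2022} relies on two earlier results. It first obtains the rank of a submatrix of $\Omega$ from the theory of trek separation \citep[Proposition 3.4]{sullivant2010}. It then constructs an auxiliary mixed graph and appeals to Lemma 2 of \citet{foygel2012}. That lemma expands the determinant as a power series and exhibits a monomial that cannot cancel, which requires the half-treks to be rerouted and ordered first. The same rerouting is used in the time series version of the criterion by \citet{reiter2024}. The LF-HTC has also been generalized. \citet{sturma2025} allow arbitrary latent structure and develop a theory of trek separation in subgraphs to handle the determinant, and \citet{hochsprung2026} allow for parents whose effects are not yet identified.

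In contrast, we do not expand the determinant at all. We write the matrix as $A^\top B$, where the rows of $A$ and $B$ are indexed by the latent factors and the noise terms. Setting parameters to zero leaves only one row for each half-trek, so that the determinant becomes a product $\det A_S\cdot\det B_S$. The first factor equals $\pm1$ when the edges on the left sides of the half-treks have weight one and all other edges have weight zero. The second equals $\pm1$ when the same is done with the right sides. A product of nonzero rational functions is nonzero, so it does not matter that these are two different parameter values. In particular, we never have to examine how left sides meet right sides. The rank statement for which trek separation was needed comes out as a consequence.

The theorem and its linear system are due to \citet{barber2022}, and the devices we combine have their own history. The reading of the equations in terms of instruments appears in \citet{chen2016} and \citet{mareis2026}. The product $\det A_S\cdot\det B_S$ is a single term of the Cauchy--Binet expansion that \citet{sullivant2010} use for minors of $\Sigma$; see also \citet{draisma2013} and \citet{drton2020}. Giving weight one to disjoint paths is a known way to bound the generic rank of a transfer matrix \citep{bazanella2017,hendrickx2019}. Our contribution is to show that these devices apply directly to the LF-HTC matrix and suffice for the whole proof. No result from the cited papers is used below.

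Section~\ref{sec:graph} sets up the model, and Section~\ref{sec:main} states the criterion. The proof is in Section~\ref{sec:proof}, and Section~\ref{sec:discussion} comments on the argument.

\section{Graphical Representation and Identifiability}\label{sec:graph}

A \emph{latent-factor graph} $\Gl=(V\cup\cL,D)$ is a finite directed graph without self-loops in which every edge points to a node of $V$. Nodes in $V$ are observed, and nodes in $\cL$ are latent. Directed cycles are permitted, and paths may repeat nodes. We write $\pa_V(v)$ and $\pa_\cL(v)$ for the observed and the latent parents of $v$, and $\pa_\cL(U)=\bigcup_{u\in U}\pa_\cL(u)$.

Call real parameters $(\Lambda,\Gamma,\theta)$ \emph{admissible} if $\Lambda$ and $\Gamma$ are supported on the edges of $\Gl$, the matrix $I-\Lambda$ is invertible and all $\theta_v>0$. Let $\Theta$ be the set of pairs $(\Lambda,\Omega)$ that arise from admissible parameters, and let $\overline\Theta$ be its Zariski closure.

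\begin{defn}[Rational identifiability]\label{def:ident}
An edge $u\to w$ between observed nodes is \emph{rationally identifiable} if there are polynomials $f,g$ and a proper algebraic subset $\Theta_0\subset\overline\Theta$ such that $g(\Sigma)\neq0$ and $\lambda_{uw}=f(\Sigma)/g(\Sigma)$ at all points of $\Theta\setminus\Theta_0$.
\end{defn}

From now on we regard the free parameters $\lambda_{uw},\gamma_{hw},\theta_w$ as indeterminates. Let $K$ be the field of real rational functions in them, and let $F=\mathbb{R}(\Sigma)\subseteq K$ be the subfield generated by the entries of $\Sigma$. The following routine translation takes care of all exceptional sets.

\begin{lem}\label{lem:field}
The edge $u\to w$ is rationally identifiable if and only if $\lambda_{uw}\in F$.
\end{lem}

\begin{proof}
The admissible parameters form a nonempty open set, so a polynomial in $\Lambda$, $\Omega$ and $\Sigma$ vanishes on $\Theta$ exactly when it is zero in $K$. If $\lambda_{uw}=f(\Sigma)/g(\Sigma)$ in $K$, let $\Theta_0$ be the zero set in $\overline\Theta$ of $\det(I-\Lambda)^kg(\Sigma)$, which is a polynomial in $(\Lambda,\Omega)$ for large $k$. Conversely, given $f,g,\Theta_0$, choose a polynomial $q(\Lambda,\Omega)$ that vanishes on $\Theta_0$ but not on all of $\Theta$. Then $q\cdot(g(\Sigma)\lambda_{uw}-f(\Sigma))=0$ in $K$, while $q$ and $g(\Sigma)$ are nonzero in $K$.
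\end{proof}

It is convenient to treat each noise term as a latent factor with one child. Form $G^+$ from $\Gl$ by adding, for every $u\in V$, a node $u^*$ and an edge $u^*\to u$. We call the nodes $u^*$ and the nodes in $\cL$ the \emph{roots}. The edges of $G^+$ carry the \emph{weights} $\lambda_{uw}$, $\gamma_{hw}$ and $\theta_u$. Let $E$ be the matrix whose $(s,u)$ entry, for a root $s$ and $u\in V$, is the weight of $s\to u$, or zero if there is no such edge. Then $\Omega=E^\top E$. Denote the columns of $E$ by $e_u$ and the columns of $E(I-\Lambda)^{-1}$ by $x_u$. By \eqref{eq:sigma},
\begin{equation}\label{eq:vectors}
\Sigma_{uw}=x_u^\top x_w,\qquad\text{and by construction}\qquad
x_u=e_u+\sum_{p\in\pa_V(u)}\lambda_{pu}x_p .
\end{equation}
When $\Lambda$ is small or nilpotent, the identity $(I-\Lambda)^{-1}=\sum_k\Lambda^k$ shows that the entry of $x_u$ at a root $s$ is
\begin{equation}\label{eq:paths}
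x_u(s)=\sum_{\text{directed paths $\rho$ from $s$ to $u$}}\ (\text{product of the weights along }\rho).
\end{equation}
In particular, $x_u(s)$ is zero in $K$ if no such path exists. The only denominator in these vectors is $\det(I-\Lambda)$. To show that a polynomial in their entries is nonzero in $K$, we may therefore substitute any weights that keep $\det(I-\Lambda)$ nonzero, admissible or not.

\section{Main Identifiability Result}\label{sec:main}

We recall the notions from \citet[Section 3]{barber2022} that enter the criterion.

\begin{defn}[Half-treks]
A \emph{(latent-factor) half-trek} from $y\in V$ to $t\in V$ is a path in $\Gl$ of one of the forms
\[
y\to\cdots\to t\qquad\text{or}\qquad y\leftarrow h\to\cdots\to t\quad(h\in\cL).
\]
In the first form, which may consist of the node $y=t$ alone, the \emph{left side} is $\{y\}$ and the \emph{right side} is the set of all nodes on the path. In the second form, the left side is $\{y,h\}$ and the right side is the set of nodes on $h\to\cdots\to t$. A \emph{system} of half-treks from $Y$ to $U$ has exactly one half-trek starting at each node of $Y$ and exactly one ending at each node of $U$. It has \emph{no sided intersection} if its left sides are pairwise disjoint and its right sides are pairwise disjoint.
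\end{defn}

For $W\subseteq V$ and $H\subseteq\cL$, let $\htr_H(W)$ be the set of all $y\in V$ such that, for some $w\in W\setminus\{y\}$, there is a half-trek from $w$ to $y$ containing no node of $H$.

\begin{defn}[LF-HTC]\label{def:lfhtc}
Let $v\in V$, $Y,Z\subseteq V\setminus\{v\}$ and $H\subseteq\cL$. The triple $(Y,Z,H)$ \emph{satisfies the LF-HTC for $v$} if
\begin{enumerate}[(i)]
\item $|Z|=|H|$, $Z\cap\pa_V(v)=\emptyset$ and $|Y|=|\pa_V(v)|+|H|$;
\item $Y$ is disjoint from $Z\cup\{v\}$, and $\pa_\cL(Y)\cap\pa_\cL(Z\cup\{v\})\subseteq H$;
\item some system of half-treks from $Y$ to $\pa_V(v)\cup Z$ has no sided intersection and reaches each $z\in Z$ by a half-trek $y\leftarrow h\to z$ with $h\in H$.
\end{enumerate}
\end{defn}

\begin{thm}[{\citealp[Theorem 3.7]{barber2022}}]\label{thm:main}
Let $(Y,Z,H)$ satisfy the LF-HTC for $v$. Assume that every edge from an observed node into $Z\cup(Y\cap\htr_H(Z\cup\{v\}))$ is rationally identifiable. Then so is every edge from an observed node into $v$.
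\end{thm}

\begin{exmp}\label{ex:factor}
In Figure~\ref{fig:example}, the triple $(\{2,3\},\{1\},\{h\})$ satisfies the LF-HTC for $v=4$, with half-treks $2\to3$ and $3\leftarrow h\to1$. The matrix in \eqref{eq:example} is $A^\top B$ for $A=(x_2\ \,x_3)$ and $B=(x_3\ \,e_1)$. In $G^+$, the two half-treks give disjoint edges $2^*\to2$ and $h\to3$ on the left, and disjoint paths $2^*\to2\to3$ and $h\to1$ on the right. Setting $\theta_u=0$ for $u\neq2$ leaves only the rows $S=\{2^*,h\}$ of $A$ and $B$, namely
\[
A_S=\begin{pmatrix}\theta_2&\theta_2\lambda_{23}\\ \gamma_{h2}&\gamma_{h3}+\gamma_{h2}\lambda_{23}\end{pmatrix},\qquad
B_S=\begin{pmatrix}\theta_2\lambda_{23}&0\\ \gamma_{h3}+\gamma_{h2}\lambda_{23}&\gamma_{h1}\end{pmatrix}.
\]
Weight one on the left edges and zero elsewhere gives $A_S=I$. Weight one on the right paths and zero elsewhere gives $B_S=I$.
\end{exmp}

\section{Proof of Main Result}\label{sec:proof}

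The two evaluations in Example~\ref{ex:factor} are instances of one observation.

\begin{lem}\label{lem:paths}
Let $\rho_1,\dots,\rho_m$ be node-disjoint directed paths in $G^+$, with $\rho_j$ leading from a root $s_j$ to a node $u_j\in V$. For each $j$, let $c_j$ be $x_{u_j}$ or $e_{u_j}$, the second choice being allowed only if $\rho_j$ is a single edge. Then $\det\big(c_j(s_i)\big)_{i,j}\neq0$ in $K$.
\end{lem}

\begin{proof}
After deleting cycles, no path repeats a node. Give weight $1$ to the edges of the paths and weight $0$ to all other edges. Then $\Lambda$ is nilpotent, and $\rho_j$ is the only path of nonzero weight from a root to $u_j$. By \eqref{eq:paths} and the definition of $E$, the matrix $(c_j(s_i))$ becomes the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $P=\pa_V(v)$, $W=Z\cup\{v\}$ and $R=\htr_H(W)$. Let $A$ and $B$ be the matrices with columns
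\[
a_y=\begin{cases}e_y,&y\in Y\cap R,\\ x_y,&y\in Y\setminus R,\end{cases}
\qquad\qquad
b_t=\begin{cases}x_t,&t\in P,\\ e_t,&t\in Z.\end{cases}
\]
By (i), the matrix $A^\top B$ is square.

\medskip\noindent
\textbf{Claim 1.} \emph{The entries of $A^\top B$ and $A^\top x_v$ lie in $F$.}

\smallskip\noindent
For $u\in Z\cup(Y\cap R)$, the coefficients in $e_u=x_u-\sum_p\lambda_{pu}x_p$ lie in $F$, by assumption and Lemma~\ref{lem:field}. So all $a_y$ and $b_t$ are $F$-linear combinations of the vectors $x_u$, whose inner products are entries of $\Sigma$.

\medskip\noindent
\textbf{Claim 2.} \emph{The matrix $A^\top B$ is invertible over $K$.}

\smallskip\noindent
Take the system from (iii). For its half-trek from $y$ to $t$, let $s$ be the latent node on it, or $y^*$ if there is none. The half-trek then yields an edge $s\to y$ and a directed path from $s$ to $t$ in $G^+$, and this path is a single edge if $t\in Z$. As there is no sided intersection, the edges $s\to y$ are node-disjoint, and so are the paths. Let $S$ be the set of these roots $s$, and let $A_S$ and $B_S$ be the square submatrices with rows in $S$. Lemma~\ref{lem:paths}, applied once to the edges and once to the paths, gives $\det A_S\neq0$ and $\det B_S\neq0$.

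Now set to zero the rows of $E$ outside $S$. This makes the same rows of $A$ and $B$ zero and leaves $A_S$ and $B_S$ unchanged. It therefore turns $\det(A^\top B)$ into $\det A_S\cdot\det B_S\neq0$.

\medskip\noindent
\textbf{Claim 3.} \emph{There are $\psi_z\in K$ with $A^\top e_v=\sum_{z\in Z}\psi_z\,A^\top e_z$.}

\smallskip\noindent
Let $y\in Y$ and $w\in W$, so that $y\neq w$ by (ii). We show that any root $s$ with $a_y(s)\,e_w(s)\neq0$ lies in $H$. Such a root is a parent of $w$.
\begin{itemize}
\item If $y\in R$, then $s$ is also a parent of $y$. Having two children, it is in $\cL$, and hence in $H$ by (ii).
\item If $y\notin R$, there is a directed path from $s$ to $y$. It gives a half-trek $w\to\cdots\to y$ if $s=w^*$, and a half-trek $w\leftarrow s\to\cdots\to y$ otherwise. Since $y\notin R$, this half-trek contains a node of $H$, which can only be $s$.
\end{itemize}
Consequently, every vector $A^\top e_w$ with $w\in W$ lies in the span of the rows of $A$ indexed by $H$. This span has dimension at most $|H|=|Z|$. The vectors $A^\top e_z$ with $z\in Z$ are columns of $A^\top B$, so they are independent by Claim 2. Hence they form a basis of the span, which proves Claim 3.

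\medskip
To finish, multiply the equation for $x_v$ in \eqref{eq:vectors} by $A^\top$ and use Claim 3:
\[
A^\top x_v=\sum_{p\in P}\lambda_{pv}\,A^\top x_p+\sum_{z\in Z}\psi_z\,A^\top e_z
=A^\top B\begin{pmatrix}\Lambda_{P,v}\\ \psi\end{pmatrix}.
\]
By Claims 1 and 2, this linear system has coefficients in $F$ and a unique solution. Thus $\lambda_{pv}\in F$ for all $p\in P$, and Lemma~\ref{lem:field} gives the theorem.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have proved the LF-HTC using only linear algebra over a field. The entries of $A^\top B$ and $A^\top x_v$ are those of the system in \citet{barber2022}, so the proof justifies the same identification formulas.

It matters that the two sides are evaluated separately. Consider the half-treks $1\leftarrow h_1\to2$ and $2\leftarrow h_2\to1$, with $A=B=(x_1\ \,x_2)$. They have no sided intersection. Yet weight one on all four edges, and zero elsewhere, makes every entry of $A^\top B$ equal to $2$. The monomial of this system is not unique either, since exchanging $h_1$ and $h_2$ gives a second system with the same edges. An argument that isolates one system must first reroute such half-treks, whereas Lemma~\ref{lem:paths} applies to them as they stand.

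Finally, the proof shows where the shape of a half-trek is needed. Condition (iii) enters only in Claim 2, and Lemma~\ref{lem:paths} asks for a single edge only for columns of the form $e_u$. Hence a half-trek from $Y\setminus\htr_H(Z\cup\{v\})$ to $\pa_V(v)$ may be replaced by any trek, that is, by a left and a right directed path with a common first node, as long as there is still no sided intersection. If that first node $u$ is observed, one starts both paths at $u^*$, and the proof is otherwise unchanged. This is the latent-factor analogue of the weak half-trek criterion of \citet{foygel2012}.

\begin{thebibliography}{99}

\bibitem[Barber et al.(2022)]{barber2022}
Barber, R.~F., Drton, M., Sturma, N. and Weihs, L. (2022).
Half-trek criterion for identifiability of latent variable models.
\textit{Ann. Statist.} \textbf{50} 3174--3196.

\bibitem[Bazanella et al.(2017)]{bazanella2017}
Bazanella, A.~S., Gevers, M., Hendrickx, J.~M. and Parraga, A. (2017).
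Identifiability of dynamical networks: which nodes need be measured?
arXiv:1709.04398.

\bibitem[Chen et al.(2016)]{chen2016}
Chen, B., Pearl, J. and Bareinboim, E. (2016).
Incorporating knowledge into structural equation models using auxiliary variables.
In \textit{Proceedings of IJCAI 2016}. arXiv:1511.02995.

\bibitem[Draisma et al.(2013)]{draisma2013}
Draisma, J., Sullivant, S. and Talaska, K. (2013).
Positivity for Gaussian graphical models.
\textit{Adv. in Appl. Math.} \textbf{50} 661--674.

\bibitem[Drton et al.(2020)]{drton2020}
Drton, M., Robeva, E. and Weihs, L. (2020).
Nested covariance determinants and restricted trek separation in Gaussian graphical models.
\textit{Bernoulli} \textbf{26} 2503--2540.

\bibitem[Foygel et al.(2012)]{foygel2012}
Foygel, R., Draisma, J. and Drton, M. (2012).
Half-trek criterion for generic identifiability of linear structural equation models.
\textit{Ann. Statist.} \textbf{40} 1682--1713.

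\bibitem[Hendrickx et al.(2019)]{hendrickx2019}
Hendrickx, J.~M., Gevers, M. and Bazanella, A.~S. (2019).
Identifiability of dynamical networks with partial node measurements.
\textit{IEEE Trans. Automat. Control} \textbf{64} 2240--2253.

\bibitem[Hochsprung et al.(2026)]{hochsprung2026}
Hochsprung, T., Sturma, N., Runge, J., Drton, M. and Gerhardus, A. (2026).
Identifying direct causal effects in latent factor models by accounting for unidentified parents.
arXiv:2605.28105.

\bibitem[Mareis et al.(2026)]{mareis2026}
Mareis, L., Sturma, N. and Drton, M. (2026).
Semiparametric inference for half-trek estimators in linear structural equation models.
arXiv:2606.26931.

\bibitem[Reiter et al.(2024)]{reiter2024}
Reiter, N.-D., Wahl, J., Gerhardus, A. and Runge, J. (2024).
Causal inference on process graphs, Part II: Causal structure and effect identification.
arXiv:2406.17422.

\bibitem[Sturma and Drton(2025)]{sturma2025}
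Sturma, N. and Drton, M. (2025).
Trek-based parameter identification for linear causal models with arbitrarily structured latent variables.
arXiv:2507.18170.

\bibitem[Sullivant et al.(2010)]{sullivant2010}
Sullivant, S., Talaska, K. and Draisma, J. (2010).
Trek separation for Gaussian graphical models.
\textit{Ann. Statist.} \textbf{38} 1665--1685.

\end{thebibliography}

\end{document}
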